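\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\en}{{\rm en}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Contact discontinuities with large swirl]{Contact discontinuities for 3-D axisymmetric compressible flows with large swirl: existence and the sharp far-field threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{axisymmetric, contact discontinuity, critical swirl, free boundary problem, infinite cylinder, standing wave, steady Euler system, subsonic}
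\subjclass[2020]{35Q31, 35R35, 35B40, 76G25, 76N10}

\begin{abstract}
We study steady axisymmetric Euler flows with contact discontinuities in an infinitely long cylinder. The entropy, Bernoulli function and swirl at the entrance are bounded measurable functions of arbitrary size, and only the radial velocity is small. The data determine a columnar flow, whose axial velocity we assume to be subsonic. We prove existence whenever this flow is isolated among its conjugate flows, which is the case for all but a discrete set of Bernoulli constants. The rest is decided by the first eigenvalue $\lambda_1$ of an explicit Sturm--Liouville problem. If $\lambda_1>0$, the solution is locally unique and converges to a columnar flow at every exponential rate below $\sqrt{\lambda_1}$. If $\lambda_1<0$ and zero is not an eigenvalue, the solutions form a finite-dimensional family, and for generic data they all carry standing waves to infinity. If zero is an eigenvalue, the dependence on the data is H\"older but not Lipschitz.
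\end{abstract}
\maketitle

\section{Introduction}

The velocity ${\bf u}$, density $\rho$ and pressure $p$ of a steady inviscid polytropic gas in $\R^3$ obey the Euler system
\begin{equation}\label{euler}
\operatorname{div}(\rho{\bf u})=0,\qquad \operatorname{div}(\rho{\bf u}\otimes{\bf u})+\nabla p=0,\qquad \operatorname{div}(\rho{\bf u}B)=0 .
\end{equation}
For a fixed $\gamma>1$, the entropy $S$ and the Bernoulli function $B$ are
\[
S=\frac p{\rho^\gamma},\qquad B=\frac12|{\bf u}|^2+\mathfrak i(p,S),\qquad \mathfrak i(p,S):=\frac{\gamma}{\gamma-1}S^{1/\gamma}p^{1-1/\gamma}.
\]

\begin{definition}
A bounded triple $({\bf u},\rho,p)$ with $\rho,p>0$ is a \emph{weak solution} if \eqref{euler} holds in distributions. Suppose that it is $C^1$ on either side of a $C^1$ surface $\Gamma$ and jumps across $\Gamma$. We call $\Gamma$ a \emph{contact discontinuity} if ${\bf u}$ is tangent to $\Gamma$ on both sides and $p$ is continuous across it.
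\end{definition}

Bae and Park \cite{BP} constructed axisymmetric subsonic jets in an infinitely long cylinder, separated from gas at rest by a contact discontinuity. They assumed that $B$ is constant, that the entropy and swirl at the entrance are $C^{2,\alpha}$-close to those of a uniform stream, and that the radial velocity there is small in $C^{1,\alpha}$ and vanishes near the edge. They showed that the radial velocity tends to zero downstream. Their theorem asserts neither uniqueness, nor a limit state, nor a rate.

Park \cite{Park} extended this result to two moving layers, the outer one irrotational and slow. Bae and Yoon \cite{BY} treated a layer with constant swirl $\beta_0$ between a stagnant core and a perturbed wall, under an upper bound on $|\beta_0|$. Both papers prove existence and decay of the radial velocity. Weng and Zhang \cite{WZ} obtained existence and uniqueness in a finite cylinder. In the plane, where there is no swirl, see \cite{Bae,BP2} for small data and \cite{CHWX,CDY} for large data. Smooth nozzle flows with swirl are studied in \cite{DWX}, and transonic shocks with large swirl in \cite{FGXZ}.

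Our aim is to remove the smallness and the smoothness of the entropy, Bernoulli function and swirl, and to determine exactly when the conclusions of \cite{BP} survive. If the radial velocity vanishes at the entrance, there is an explicit \emph{columnar} solution, that is, one independent of the axial variable. We perturb this solution in the three geometries of \cite{BP,Park,BY}. Existence turns out to require no upper bound on the swirl. Uniqueness and decay, on the other hand, are governed by a sharp threshold.

The threshold is the one familiar from the theory of vortex breakdown. The notions of supercritical, subcritical and conjugate flows, and the use of the flow force, are due to Benjamin \cite{Ben}; for compressible flows see \cite{RL,RSJ}. We flatten the discontinuities by a Lagrangian transformation, as in \cite{Bae,WZ,CDY}. We then work with functions that are H\"older continuous along the flow and only bounded across it, in the spirit of \cite{DK}. The finitely many modes that do not decay are cut off as in centre manifold theory \cite{Kir,Mie}. The cut-off is removed by conservation of the flow force and, in one degenerate case, by a shooting argument of Wa\.zewski's type \cite{Waz}.

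The results are local: the radial velocity at the entrance is small, and uniqueness refers to a neighbourhood of the columnar flow. Our data are at most H\"older continuous, and we claim classical regularity only away from the entrance. Existence is left undecided for some columnar flows that are not isolated; see Remark \ref{rem-open}.

Section \ref{s2} states the problem and the theorems. Section \ref{s3} reduces the problem to a scalar equation. Section \ref{s4} solves a cut-off version of that equation, and Section \ref{s5} proves the theorems.

\section{Main theorems}\label{s2}

In cylindrical coordinates $(x,r,\theta)$, we write an axisymmetric flow as $U=(u,v,w,\rho,p)$, where $u,v,w$ are the axial, radial and angular velocities. Fix $p_0>0$ and $\alpha\in(0,1)$. The moving gas enters the region $x>0$ through $r\in I:=[r_0,1]$ in one of three configurations.
\begin{itemize}
\item[(F1)] \emph{Jet.} Here $r_0=0$. The outer boundary is free, and gas at rest with pressure $p_0$ fills the remainder of a wider cylinder. Up to scaling, this is the setting of \cite{BP}.
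\item[(F2)] \emph{Pipe.} Here $r_0=0$, and $r=1$ is a wall, as in \cite{Park}.
\item[(F3)] \emph{Hollow core.} Here $0<r_0<1$, and $r=1$ is a wall. The inner boundary is free and encloses gas at rest with pressure $p_0$, as in \cite{BY}.
\end{itemize}
Put $r_*=1$ in (F1) and (F2), and $r_*=r_0$ in (F3).

A \emph{profile} is a triple $(S_\en,B_\en,w_\en)$ of bounded Borel functions on $I$ with $\inf S_\en>0$ and $\sup|w_\en|/r<\infty$. It determines the columnar flow $\bar U=(\bar u,0,w_\en,\bar\rho,\bar p)$ by
\[
\bar p'=\frac{\bar\rho w_\en^2}{r},\quad \bar p(r_*)=p_0,\quad \bar\rho=\Big(\frac{\bar p}{S_\en}\Big)^{1/\gamma},\quad \bar u^2=2\big(B_\en-\mathfrak i(\bar p,S_\en)\big)-w_\en^2 .
\]
Throughout, we assume that these equations define a flow with
\begin{equation}\label{adm}
\inf\bar p>0,\qquad \inf\bar u>0,\qquad \sup M^2<1\quad\text{for }M^2:=\frac{\bar\rho\bar u^2}{\gamma\bar p}.
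\end{equation}

\begin{problem}\label{prob}
Given a profile and a function $v_\en$ on $I$, find an axisymmetric weak solution $U$ in $x>0$ with the following properties.
\begin{itemize}
\item[(a)] The moving gas is the image of $\R_+\times I$ under a bi-Lipschitz map $(x,s)\mapsto(x,R(x,s))$, with $R(0,s)=s$, $R_x=v/u$, and $R(x,0)=0$ if $r_0=0$. The quantities $S$, $B$, $rw$ are constant on each stream surface $r=R(x,s)$.
\item[(b)] $(S,B,w,v)=(S_\en,B_\en,w_\en,v_\en)$ at $x=0$.
\item[(c)] $p=p_0$ on the free boundary $r=R(x,r_*)$ in {\rm(F1)} and {\rm(F3)}, and $R(x,1)=1$ in {\rm(F2)} and {\rm(F3)}.
\item[(d)] In {\rm(F2)}, the total mass flux equals that of $\bar U$.
\end{itemize}
\end{problem}

We regard $U$ as a function of $(x,s)$. For such functions, $|f|_x$ denotes the norm of $C^\alpha([x,x+1];L^\infty(I))$, and $\|f\|_*:=\sup_{x\ge0}|f|_x$. We assume that $v_\en$ vanishes on the axis and on the wall, where these are present, and set
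\[
\sigma:=\|v_\en\|_{C^\alpha(I)}+\|v_\en\,(S_\en,B_\en,w_\en)\|_{C^\alpha(I)} .
\]
If the profile is piecewise $C^\alpha$ and $v_\en$ vanishes at its jumps, then $\sigma$ is comparable to $\|v_\en\|_{C^\alpha}$. No condition is imposed at the free edge.

Next, define
\[
a=\bar\rho\bar u^2,\quad b=\frac a{1-M^2},\quad k=\frac{w_\en^2}{\bar u^2},\quad D\psi=\psi'+\frac\psi s,\quad (f|g)=\int_Ifg\,s\,ds,
\]
and $\langle f,g\rangle=(af|g)$. Let $E$ be the space of Lipschitz functions on $I$ that vanish on the axis and on the wall, normed by $\|D\psi\|_\infty$. On $E$ consider the form
\begin{equation}\label{Q}
Q(\phi,\psi)=\Big(b\Big(D\phi+\frac{k\phi}s\Big)\Big|D\psi+\frac{k\psi}s\Big)-\Big(\frac{ak(4+k)}{s^2}\phi\Big|\psi\Big).
\end{equation}
With respect to $\langle\cdot,\cdot\rangle$, it has simple eigenvalues $\lambda_1<\lambda_2<\dots\to\infty$ and orthonormal eigenfunctions $e_j\in E$; see Section \ref{s41}. Let $d$ be the number of eigenvalues $\lambda_j\le0$. We call $\bar U$ \emph{supercritical} if $\lambda_1>0$, \emph{critical} if zero is an eigenvalue, and \emph{subcritical} otherwise.

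A columnar flow is \emph{conjugate} to $\bar U$ if it satisfies (c), has the same mass flux, and has the same $S,B,rw$ as functions of the stream function. We call $\bar U$ \emph{isolated} if it is not a uniform limit of other conjugate flows, compared on corresponding stream surfaces. Every noncritical flow is isolated. A critical flow has a multiplicity $n\in\{2,3,\dots,\infty\}$, defined in \eqref{mult}, and it is isolated exactly when $n<\infty$.

\begin{theorem}\label{T1}
Let the profile satisfy \eqref{adm}. There are positive constants $\sigma_1,\delta_1,t_1,C$ such that the following hold for $\sigma\le\sigma_1$.
\begin{itemize}
\item[(a)] {\rm(Existence)} If $\bar U$ is isolated, Problem \ref{prob} has a solution with
\[
\|U-\bar U\|_*\le C\sigma^\beta,\qquad
\beta=\begin{cases}1&\text{if $\bar U$ is not critical},\\ \min\{\frac2{n+1},\frac1{n-1}\}&\text{if $\bar U$ is critical.}\end{cases}
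\]
\item[(b)] {\rm(Uniqueness)} If $\bar U$ is not critical, there is a family of distinct solutions $U^t$, $t\in\R^d$, $|t|\le t_1$, with $\|U^t-\bar U\|_*\le C(\sigma+|t|)$. It contains every solution with $\|U-\bar U\|_*\le\delta_1$. Thus the solution near $\bar U$ is unique in the supercritical case and is not unique in the subcritical case.
\item[(c)] {\rm(Asymptotic state)} Let $\lambda_1>0$, $0<\eta<\sqrt{\lambda_1}$, and let $\sigma$ be small depending also on $\eta$. Let $U_\infty$, with stream surfaces $r=R_\infty(s)$, be the unique columnar flow near $\bar U$ that is conjugate to $U$ in the above sense. Then
\[
|U-U_\infty|_x+|R-R_\infty|_x\le C_\eta\sigma e^{-\eta x}\quad(x\ge0),
\]
\[
|\nabla(v/u)|+|\partial_rp-\rho w^2/r|\le C_\eta\sigma e^{-\eta x}\quad(x\ge1).
\]
\item[(d)] {\rm(Regularity)} For each of these solutions, $p$ and $v/u$ are $C^\alpha$ up to the entrance. Each stream surface is $C^{1,\alpha}$ up to the entrance and $C^{2,\alpha}$ for $x>0$. If the profile is $C^1$ on $[s_1,s_2]$, with $S_\en'(0)=B_\en'(0)=0$ when $s_1=0$, then the flow is $C^1$ in the layer $R(x,s_1)\le r\le R(x,s_2)$, $x>0$.
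\end{itemize}
In the supercritical case, the constants depend on the profile only through the bounds in its definition and in \eqref{adm}, and through positive lower bounds for $\lambda_1$ and $\lambda_1-\eta^2$.
\end{theorem}

By (d), every jump of a piecewise $C^1$ profile is carried downstream by a contact discontinuity, and in each layer $\nabla v$ decays at the rate given in (c). If the full speed of $\bar U$ is uniformly subsonic, so is that of $U$ for small $\sigma$.

The second theorem shows that these results are sharp. Put
\[
m_j:=\int_I\bar\rho\,\bar u\,v_\en\,e_j\,r\,dr,\qquad \mathsf v(x):=\|v\|_{L^\infty([x,x+1]\times I)} .
\]

\begin{theorem}\label{T2}
Let $\sigma\le\sigma_1$, and let $U$ be any solution with $\|U-\bar U\|_*\le\delta_1$. There are $c,C>0$, independent of $v_\en$ and $U$, with the following properties.
\begin{itemize}
\item[(a)] If $\bar U$ is supercritical, then $\mathsf v(x)\ge c|m_1|e^{-\sqrt{\lambda_1}x}-C\sigma^2$ for all $x\ge0$.
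\item[(b)] If $\bar U$ is subcritical, then $\mathsf v(x)\ge c|m_1|-C\sigma^{3/2}$ for all $x\ge0$.
\item[(c)] If $\bar U$ is critical, then $\|U-\bar U\|_*\ge c|m_d|^{2/3}$.
\item[(d)] If $\lambda_1=0$, the profile is $C^\alpha$, and $\bar U$ is not isolated, then no such solution exists for $v_\en=\kappa\bar ue_1$ with $\kappa>0$.
\end{itemize}
\end{theorem}

If the profile is $C^\alpha$ on some subinterval, there are data with $m_j\ne0$, because $e_j$ cannot vanish on an interval. Scaling these data gives the following conclusion. \emph{A solution with $\|U-\bar U\|_*\le C\sigma$ and $v\to0$ downstream exists for all small data if and only if $\lambda_1>0$.} It also shows that (c) of Theorem \ref{T1} fails for $\eta>\sqrt{\lambda_1}$, and that $\beta=2/3$ is optimal when $n=2$.

\begin{theorem}\label{T3}
In {\rm(F2)} or {\rm(F3)}, let $\bar U$ be noncritical, and replace the wall by $r=g(x)$ with $g(0)=1$ and $g'(0)=0$. Add $\|g-1\|_{C^{2,\alpha}(\R_+)}$ to $\sigma$, and in the subcritical case add also $\|g'\|_{L^1(\R_+)}$. Then Theorem \ref{T1}(a),(b),(d) remain true. If $g(x)\to g_\infty$, so does (c), with $U_\infty$ bounded by $r=g_\infty$ and with $\sigma e^{-\eta x}$ replaced by
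\[
\sigma e^{-\eta x}+\sup_{x'\ge0}e^{-\eta|x-x'|}\|g-g_\infty\|_{C^{2,\alpha}([x',x'+1])}.
\]
\end{theorem}

\begin{remark}[The three regimes]
Without swirl $Q>0$, so every profile is supercritical, whatever its shear and its jumps. The data of \cite{BP} are uniformly supercritical, and the solution found there lies in the class of Theorem \ref{T1}(b). It is therefore locally unique and converges exponentially.

All three regimes occur for smooth subsonic profiles with constant $B$. In {\rm(F1)} or {\rm(F2)}, take $a$ to be a small constant and $k=K^2r^2$. Then $\bar p'=ak/r$ gives $\bar p$, and $B\bar\rho=\frac12a(1+k)+\frac{\gamma}{\gamma-1}\bar p$ gives $\bar\rho$. As $a\to0$,
\[
a^{-1}Q(\psi,\psi)\to(D\psi|D\psi)-4K^2(\psi|\psi)+K^2\psi(1)^2 ,
\]
and this form has arbitrarily many negative eigenvalues for large $K$.
\end{remark}

\begin{remark}[Critical flows are exceptional]\label{rem-disc}
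Zero is an eigenvalue exactly when the system
\[
D\psi+\frac{k\psi}s=\frac\pi b,\qquad \pi'=\frac{k\pi}s-\frac{ak(4+k)}{s^2}\psi
\]
has a nontrivial bounded solution with $\psi=0$ on the axis and the wall, and $\pi=0$ on the free boundary. Solve it from $s=r_0$ with $(\psi,\pi)=(0,1)$ if $r_0=0$, and with $(\psi,\pi)=(-1,0)$ otherwise. Now add a constant $\tau$ to $B_\en$. This leaves $\bar p,\bar\rho,ak$ unchanged. The coefficients $k$ and $1/b=1/a-1/(\gamma\bar p)$ are analytic in $\tau$ as long as $\inf\bar u>0$, and they tend to $0$ and $-1/(\gamma\bar p)$ as $\tau\to\infty$. In that limit $\psi(1)<0$, and $\pi(1)\ge1$ if $r_0=0$. Hence the critical values of $\tau$ form a discrete set.

Likewise, the background flow of \cite{BY}, with $r_0=\frac12$ and constant $\bar\rho$, $\bar u$, $w_\en=\beta_0$, depends analytically on $\beta_0$ and is supercritical at $\beta_0=0$. So Theorem \ref{T3} gives existence for all $\beta_0$ outside a discrete set. For $\psi\ne0$ smooth and supported near $s=1$,
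\[
\lim_{\beta_0\to\infty}\frac{Q(\psi,\psi)}{ak}=\int\Big(\frac1{\gamma\ln2s}-2\Big)\psi^2\,\frac{ds}s<0 .
\]
By Theorem \ref{T2}(b), the far-field conclusion of \cite{BY} does not extend to large noncritical $\beta_0$.
\end{remark}

\begin{remark}\label{rem-open}
We do not know whether a columnar flow satisfying \eqref{adm} can fail to be isolated. If it can, Theorem \ref{T2}(d) shows that isolation is necessary for existence when $\lambda_1=0$ and the profile is H\"older continuous. For other non-isolated flows we do not decide existence.
\end{remark}

\section{Reformulation of Problem \ref{prob} via stream surfaces}\label{s3}

A dot denotes $\partial_x$ at fixed $s$. Define $\xi(x,s)$, $q$ and $\mu(s)$ by
\[
\xi=\frac{R^2-s^2}{2s},\qquad q=(q_1,q_2,q_3)=\Big(\dot\xi,D\xi,\frac\xi s\Big),\qquad \rho u|_{x=0}=\bar\rho\bar u(1+\mu).
\]
Then $R=s\sqrt{1+2q_3}$ and $RR_s=s(1+q_2)$. The bi-Lipschitz change of variables turns a balance law $\partial_x(rA_1)+\partial_r(rA_2)=A_0$ into
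\begin{equation}\label{law}
\partial_x(RR_sA_1)+\partial_s\big(R(A_2-\dot RA_1)\big)=R_sA_0 .
\end{equation}
Conservation of mass and Problem \ref{prob}(a),(b) therefore give
\begin{equation}\label{alg}
\begin{gathered}
\rho u(1+q_2)=\bar\rho\bar u(1+\mu),\qquad v=\frac{uq_1}{\sqrt{1+2q_3}},\qquad w=\frac{w_\en}{\sqrt{1+2q_3}},\\
S=S_\en,\qquad B=B_\en .
\end{gathered}
\end{equation}
For $q_1=q_3=0$, the last four relations give $\partial_p(\rho u)=-(1-M^2)/\bar u$ at $\bar p$. By \eqref{adm} and the implicit function theorem, \eqref{alg} determines $U$ near $\bar U(s)$ as a function of $(q,\mu)$. This function is holomorphic in a polydisc independent of $s$, and it is bounded uniformly in $s$.

Set
\[
\ell(s;q,\mu):=(1+q_2)\big(p-p_0+\rho(u^2+v^2)\big),\qquad \ell_j:=\partial_{q_j}\ell .
\]
The function $\ell$ is even in $q_1$. With $\vartheta=v/u$, the differential of Bernoulli's law at fixed $(s,\mu)$ yields
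$d\ell=(p-p_0)\,dq_2+\rho(1+q_2)(u^2\vartheta\,d\vartheta-w\,dw)$. Hence
\begin{equation}\label{ells}
\ell_1=\frac{\bar\rho\bar u(1+\mu)v}{\sqrt{1+2q_3}},\qquad \ell_2=p-p_0,\qquad \ell_3=\frac{1+q_2}{1+2q_3}\,\rho(w^2-v^2).
\end{equation}
The radial momentum equation is \eqref{law} with $(A_1,A_2,A_0)=(\rho uv,\rho v^2+p,p+\rho w^2)$. After division by $R$ it reads
\begin{equation}\label{EL}
\partial_x\ell_1+\partial_s\ell_2=\ell_3/s .
\end{equation}
Linearizing \eqref{alg} and \eqref{ells} at $(q,\mu)=0$ gives
\begin{equation}\label{lin}
\delta\ell_1=aq_1,\qquad \delta\ell_2=b(q_2+kq_3-\mu),\qquad \delta\ell_3=k\,\delta\ell_2+ak\mu-ak(4+k)q_3 .
\end{equation}

We now fix the function spaces. Let
\[
X=C^\alpha(\R_+;E)\cap C^{1,\alpha}(\R_+;L^\infty),\qquad Y=C^\alpha(\R_+;L^\infty)^2,
\]
with $\|\xi\|_x:=|\dot\xi|_x+|D\xi|_x$, $\|\xi\|_X:=\sup_x\|\xi\|_x$ and $\|F\|_Y:=\sup_x|F|_x$. Note that $\|\psi/s\|_\infty\le C\|\psi\|_E$. Let $C_0^\alpha$ consist of the functions in $C^\alpha(I)$ that vanish on the axis and the wall. Let $\mathcal M=L^\infty(I)$ in (F1) and (F3), and $\mathcal M=\{\mu\in L^\infty:(\bar\rho\bar u|\mu)=0\}$ in (F2).

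\begin{lemma}\label{Lhol}
If $\partial_sf=\partial_xg$ in distributions on $(x,x+1)\times I$, then the norm of $f$ in $C^\alpha([x,x+1]\times I)$ is at most $C(|f|_x+|g|_x)$.
\end{lemma}
\begin{proof}
The average of $f$ over an $x$-interval of length $\nu$ is within $|f|_x\nu^\alpha$ of $f$. Its Lipschitz constant in $s$ is at most $|g|_x\nu^{\alpha-1}$. Take $\nu=|s-s'|$.
\end{proof}

With $(f,g)=(\dot\xi,\xi_s)$, we see that every $\xi\in X$ satisfies $\dot\xi(x)\in C_0^\alpha$ and
\begin{equation}\label{axis}
|\dot\xi|\le C\|\xi\|_x\,s^\alpha\quad\text{on }[x,x+1]\times I .
\end{equation}
Write $Jf(s):=\int_s^{r_*}f(s')\,ds'$, so that $(f|\psi)=(Jf|D\psi)$ for $\psi\in E$. Call a pair $G=(G_1,G_2)$ \emph{balanced} on an interval if
\[
\frac d{dx}(G_1|\psi)=(G_2|D\psi)\quad\text{there, for all }\psi\in E .
\]
This means that $\partial_xG_1+\partial_sG_2=0$ and that $G_2=0$ on the free boundary; $G_2$ is continuous by Lemma \ref{Lhol}. Thus \eqref{EL} and the free boundary condition say that
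\[
\F(\xi,\mu):=\big(\ell_1,\ \ell_2+J(\ell_3/s)\big)
\]
is balanced.

By \eqref{ells}, $\ell_3$ is a sum of $w_\en^2$ and $q_1^2$, each multiplied by a bounded holomorphic function. By \eqref{axis} and the product rule for H\"older seminorms,
\[
|s^{-\alpha}\dot\xi\dot\phi|_x\le C\|\xi\|_x\|\phi\|_x .
\]
Hence $(\xi,\mu)\mapsto s^{-\alpha}\ell_3$ is analytic near zero for the local norms. It follows that $\F$ is analytic, and that $J(\ell_3/s)$ at fixed $x$ is analytic with values in $C^\alpha(I)$. We have $\F(0,0)=0$. By \eqref{lin}, the linear part of $\F$ is
\[
\LL(\xi,\mu)=(a\dot\xi,\ \mathcal A\xi-T\mu),\qquad T\mu=b\mu+J\big((b-a)k\mu/s\big),
\]
where $\mathcal A:E\to L^\infty$ is bounded and $(\mathcal A\phi|D\psi)=Q(\phi,\psi)$. The remainder $N:=\LL-\F$ satisfies
\begin{equation}\label{N}
|N(\xi,\mu)-N(\hat\xi,\hat\mu)|_x\le C\varrho\,\big(\|\xi-\hat\xi\|_x+\|\mu-\hat\mu\|_\infty\big)
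\end{equation}
when both arguments have local norm at most a small number $\varrho$.

The Volterra operator $T$ is invertible on $L^\infty$, and $T^{-1}1$ is bounded below by a positive constant. The range $DE$ is $L^\infty$ in (F1) and (F3), and it is the subspace $(f|1)=0$ in (F2). Consequently, for every $f\in L^\infty$ there is a unique $\mu\in\mathcal M$ with
\begin{equation}\label{Tinv}
(T\mu|D\psi)=(f|D\psi)\quad\text{for all }\psi\in E,\qquad\text{and}\qquad\|\mu\|_\infty\le C\|f\|_\infty .
\end{equation}

Finally, when $\xi(0)=0$, Bernoulli's law shows that $v|_{x=0}=v_\en$ is equivalent to $\dot\xi(0)=\mathsf h(p|_{x=0})$, where
\[
\mathsf h(P):=v_\en\big[2(B_\en-\mathfrak i(P,S_\en))-w_\en^2-v_\en^2\big]^{-1/2}.
\]
The oscillation of the profile between two points, multiplied by $|v_\en|$ at one of them, is at most $C\sigma|s-s'|^\alpha$. Therefore, for small $\sigma$ and for $P,\hat P$ near $\bar p$ in $C^\alpha(I)$,
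\begin{equation}\label{hest}
\|\mathsf h(P)\|_{C^\alpha}\le C\sigma,\qquad \|\mathsf h(P)-\mathsf h(\hat P)\|_{C^\alpha}\le C\sigma\|P-\hat P\|_{C^\alpha}.
\end{equation}

\begin{proposition}\label{Peq}
The solutions of Problem \ref{prob} with small $\|U-\bar U\|_*$ correspond one-to-one to the small pairs $(\xi,\mu)\in X\times\mathcal M$ such that
\begin{equation}\label{main}
\F(\xi,\mu)\text{ is balanced on }\R_+,\qquad \xi(0)=0,\qquad \dot\xi(0)=\mathsf h(p|_{x=0}).
\end{equation}
The quantities $\|U-\bar U\|_*$ and $\|\xi\|_X+\|\mu\|_\infty$ are comparable, and these solutions have the regularity stated in Theorem \ref{T1}(d).
\end{proposition}

\begin{proof}
A solution yields \eqref{main} by the computations above, and \eqref{alg} gives the comparison of norms.

Conversely, let \eqref{main} hold. Define $R=s\sqrt{1+2\xi/s}$, which gives a bi-Lipschitz map, and define $U$ by \eqref{alg}. By Lemma \ref{Lhol}, $p$ and $\dot R$ are $C^\alpha$. Lemma \ref{Lreg} below, whose proof does not use this proposition, shows that $\dot\xi\in X$ locally in $x>0$. So $U$ is $C^1$ in $x$, the functions $p$ and $\dot R$ are locally Lipschitz, and \eqref{EL} becomes
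\begin{equation}\label{rad}
\partial_rp-\rho w^2/r=-\rho u\dot v .
\end{equation}
The laws \eqref{law} for mass, energy and angular momentum hold because $RR_s\rho u$, $B$ and $Rw$ do not depend on $x$. For the axial momentum, \eqref{rad} gives
\[
\partial_x\big(RR_s(\rho u^2+p)\big)-\partial_s(R\dot Rp)=RR_s\rho\Big(u\dot u+v\dot v+w\dot w+\frac{\dot p}\rho\Big)=RR_s\rho\dot B=0 .
\]
The axis has codimension two and is removable for bounded fluxes. On the free boundary $p=p_0$ and the normal velocity vanishes. Hence $U$, extended by the gas at rest, is a weak solution.

Now let the profile be $C^1$ on $[s_1,s_2]$, and restrict to that layer with $x>0$. Lemma \ref{Lhol}, applied to the $x$-derivatives, shows that $\dot p$ and $\ddot\xi$ are continuous. By Bernoulli's law, $U$ and $\dot U$ are continuous; at the axis we use that $q_3$ enters only multiplied by $w_\en$ or $\dot\xi$, which vanish there. By \eqref{alg}, $D\xi$ and $D\dot\xi$ are then continuous, so $R$ and $\dot R$ are $C^1$. By \eqref{rad}, $p$ is $C^1$. The functions $S$, $B$ and $w=sw_\en/R$ are $C^1$ as well, and hence so is $U$. On the axis, $v$, $w$ and the radial derivatives of $p,\rho,u$ vanish. The flow is therefore $C^1$ in Cartesian coordinates.
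\end{proof}

\section{The cut-off problem}\label{s4}

\subsection{The linear problem}\label{s41}
Let $\mathcal H$ be the completion of $E$ for the norm $(D\psi|D\psi)^{1/2}$. Integrating $(s\psi)'=sD\psi$ gives $\|\psi\|_\infty\le C\|\psi\|_{\mathcal H}$, and $\mathcal H$ embeds compactly in $L^2(s\,ds)$. Since $k/s^2$ is bounded, $Q$ satisfies G\aa rding's inequality on $\mathcal H$. So it has a complete system of eigenfunctions.

Suppose that $\chi\in\mathcal H$ solves
\begin{equation}\label{res}
\tau^2\langle\chi,\psi\rangle+Q(\chi,\psi)=\varrho(f_1|\psi)+(f_2|D\psi),\qquad \varrho:=1+|\tau|,
\end{equation}
for all $\psi\in E$, where $\tau\in\mathbb C$ and $f_1,f_2\in L^\infty$. Then $\pi:=b(D\chi+k\chi/s)-f_2$ vanishes on the free boundary, and
\begin{equation}\label{ode}
\pi'=\tau^2a\chi+\frac ks(\pi+f_2)-\frac{ak(4+k)}{s^2}\chi-\varrho f_1 .
\end{equation}
The coefficients and $\chi$ are bounded. Hence $\pi$ is Lipschitz and $\chi\in E$. In particular $e_j\in E$. Uniqueness for this first-order system, with its boundary condition at $s=1$, shows that the eigenvalues are simple.

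Let $\PP\psi=\psi-\sum_{j\le d}\langle\psi,e_j\rangle e_j$ and $E_+=\PP E$.

\begin{lemma}\label{Lres}
Let $|\operatorname{Im}\tau|\le\eta'<\sqrt{\lambda_{d+1}}$ and $f_1,f_2\in L^\infty$. There is a unique $\chi\in E_+$ satisfying \eqref{res} for all $\psi\in E_+$, and
\[
\varrho\|\chi\|_\infty+\|\chi\|_E\le C(\|f_1\|_\infty+\|f_2\|_\infty)
\]
with $C$ independent of $\tau$.
\end{lemma}

\begin{proof}
Since $\operatorname{Re}\tau^2\ge-\eta'^2$, the Lax--Milgram lemma gives a unique solution in $\PP\mathcal H$. Subtracting a bounded combination of the $ae_j$, $j\le d$, from $f_1$, we may assume that \eqref{res} holds for all $\psi\in E$. For bounded $\varrho$, the estimate follows from the bound in $\mathcal H$ and \eqref{ode}.

For large $\varrho$, put $y=\varrho s$ and $\Phi=\varrho\chi$. Since $\tau^2/\varrho^2=1+O(1/\varrho)$,
\[
\frac{(y\Phi)_y}y=\frac\pi b+g_2,\qquad \pi_y=a\Phi+g_1,\qquad |g|\le C|f|+\frac C\varrho(|\Phi|+|\pi|).
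\]
It follows that
\[
\big(y\operatorname{Re}(\Phi\overline\pi)\big)_y\ge cy(|\Phi|^2+|\pi|^2)-Cy|g|^2 .
\]
The product $y\Phi\overline\pi$ vanishes at both ends of the interval. Multiply by $e^{-c'|y-y_0|}$, with $c'$ small and fixed, and integrate by parts. This gives
\[
\int_{|y-y_0|\le1}(|\Phi|^2+|\pi|^2)\,y\,dy\le C(1+y_0)\|g\|_\infty^2 .
\]
For $y\ge\frac12$, the system now bounds $|\Phi|+|\pi|$ by $C\|g\|_\infty$. If $r_0=0$ and $y\le1$, the Cauchy--Schwarz inequality gives
\[
|\Phi(y)|\le\frac Cy\int_0^y(|\pi|+|g|)\,y'\,dy'\le C\|g\|_\infty ,
\]
and the equation for $\pi$ then bounds $\pi$. For large $\varrho$ the last term in the bound for $g$ is absorbed.
\end{proof}

We use the following multiplier theorem \cite{Am}; see also \cite{ABB}. Let $E_0,E_1$ be Banach spaces, and let $m:\R\to\mathcal L(E_0,E_1)$ be $C^2$ with $\|m^{(j)}(\tau)\|\le C(1+|\tau|)^{-j}$ for $j\le2$. Then $m$ is a bounded Fourier multiplier from $C^\alpha(\R;E_0)$ to $C^\alpha(\R;E_1)$.

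\begin{lemma}\label{Llin}
For $F\in Y$ and $h\in C_0^\alpha$ there is a unique $\chi=:\G(F,h)\in X$ with values in $E_+$ such that $\dot\chi(0)=\PP h$ and
\begin{equation}\label{hyp}
\frac d{dx}(a\dot\chi-F_1|\psi)=Q(\chi,\psi)-(F_2|D\psi)\quad\text{for all }\psi\in E_+ .
\end{equation}
For every $0<\eta<\sqrt{\lambda_{d+1}}$,
\begin{equation}\label{linest}
\|\chi\|_x\le C_\eta\Big(e^{-\eta x}\|h\|_{C^\alpha}+\sup_{x'\ge0}e^{-\eta|x-x'|}|F|_{x'}\Big).
\end{equation}
\end{lemma}

\begin{proof}
For a homogeneous solution, $z_j=\langle\chi,e_j\rangle$ satisfies $\ddot z_j=\lambda_jz_j$ for $j>d$. This gives uniqueness. It also gives uniqueness on the whole line among functions growing at most like $e^{\eta'|x|}$, where we fix $\eta<\eta'<\sqrt{\lambda_{d+1}}$.

{\bf 1.} \emph{(The whole line)} The Fourier transform of \eqref{hyp} is \eqref{res} with $\varrho f_1=-{\rm i}\tau F_1$ and $f_2=F_2$. By Lemma \ref{Lres}, the symbol
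\[
m(\tau):F\mapsto(\chi,{\rm i}\tau\chi)\in E_+\times L^\infty
\]
is bounded for $|\operatorname{Im}\tau|\le\eta'$. The derivative $\partial_\tau\chi$ solves \eqref{res} with $f_2=0$ and $\varrho f_1=-2\tau a\chi-{\rm i}F_1$, which is bounded. Repeating this once more gives $\|m^{(j)}\|\le C\varrho^{-j}$ for $j\le2$.

Let $F$ be supported in $[i-1,i+1]$, $i\in\mathbb Z$. Apply the multiplier theorem to $m(\cdot\pm{\rm i}\eta')$, that is, with the weights $e^{\pm\eta'(x-i)}$. The two resulting solutions coincide, so $\|\chi\|_x\le Ce^{-\eta'|x-i|}\|F\|_Y$. Summing over a partition of unity solves \eqref{hyp} on $\R$, with the bound \eqref{linest} for $h=0$.

{\bf 2.} \emph{(The half-line)} Extend $h$ by odd reflection at the axis and the wall, and by even reflection at the free boundary. Let $\varphi_x$ be an even mollifier of width $x$, and let $\vartheta(x)$ be a cut-off equal to $1$ near $0$. The function $\Xi=\vartheta(x)\,x\,(h*\varphi_x)(s)$ has first derivatives of size $O(\|h\|_{C^\alpha})$ and second derivatives of size $O(x^{\alpha-1}\|h\|_{C^\alpha})$. So it is $C^{1,\alpha}$, it belongs to $X$, and $\dot\Xi(0)=h$. Subtracting $\PP\Xi$ from $\chi$ reduces the problem to $h=0$.

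The pair $(\vartheta F_1(0),\vartheta'JF_1(0))$ is balanced. Subtracting it from $F$, we may assume that $F_1(0)=0$. Now extend $F_1$ oddly and $F_2$ evenly in $x$. The solution from Step 1 is even, so $\dot\chi(0)=0$.
\end{proof}

\begin{lemma}\label{Lreg}
Let $\|\xi\|_X+\|\mu\|_\infty$ be small, and let $\F(\xi,\mu)$ be balanced on an open interval. Then $\dot\xi\in X$ locally in that interval. If the interval is $\R_+$, then for every $\xi_*\in E$ and $x\ge1$,
\begin{equation}\label{regest}
\|\dot\xi\|_x\le C\sup_{|x'-x|\le1}\|\xi-\xi_*\|_{x'} .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $\phi\in X$ and $F\in Y$ are supported in an interval of length $3$ inside $x>0$, and that $\LL(\phi,0)-F$ is balanced. Then
\begin{equation}\label{cpt}
\|\phi\|_X\le C\|F\|_Y .
\end{equation}
Indeed, $\PP\phi=\G(F,0)$, and the components $\langle\phi,e_j\rangle$, $j\le d$, solve linear ordinary differential equations with zero initial data.

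Let $\vartheta(x)$ be a cut-off with such a support inside the given interval. Denote difference quotients in $x$ with step $\nu>0$ by a superscript $\nu$. Then $\F^\nu=\LL(\xi^\nu,0)-K\xi^\nu$, where $K$ is an average of $\partial_\xi N$ and has small norm by \eqref{N}. Write $\F_1^\nu=\dot\Phi$, where $\Phi$ is an average of $\F_1=\ell_1$. The pair
\[
\vartheta\F^\nu-(\vartheta'\Phi,\ \vartheta''J\Phi)
\]
is balanced.

Commuting $\vartheta$ with $\LL$ and $K$ produces only terms in which $\vartheta'\xi^\nu$ stands in place of $\dot\xi^\nu$. Since $\xi^\nu$ is an average of $\dot\xi$, it is bounded in $C^\alpha_xL^\infty_s$ and obeys \eqref{axis}. These terms are therefore bounded in $Y$. Hence $\LL(\vartheta\xi^\nu,0)-K(\vartheta\xi^\nu)-G$ is balanced, where $\|G\|_Y$ is bounded, uniformly in $\nu$, by the local norms of $\xi-\xi_*$. Apply \eqref{cpt}, absorb the term with $K$, and let $\nu\to0$.
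\end{proof}

\subsection{Iteration framework}
Fix $\eta=\frac13\sqrt{\lambda_{d+1}}$, and introduce the weighted norms
\[
|F|_{(x_0)}=\sup_xe^{-\eta|x-x_0|}|F|_x,\qquad \|\xi\|_{(x_0)}=\sup_xe^{-\eta|x-x_0|}\|\xi\|_x .
\]
By \eqref{linest}, $\G$ is bounded in these norms, uniformly in $x_0$. Let $\delta>0$ be small; the constants in this section do not depend on it. Let $t\in\R^d$, assume that $\sigma,|t|\le\delta^2$, and put $\eps:=\sigma+|t|$. The iteration set is
\[
\mathcal B=\{(F,h)\in Y\times C_0^\alpha:\ \|F\|_Y+\|h\|_{C^\alpha}\le\delta^{3/2}\},
\]
with the complete metric $|F-\hat F|_{(0)}+\|h-\hat h\|_{C^\alpha}$.

Given $(F,h)\in\mathcal B$, let $\chi=\G(F,h)$. Using \eqref{Tinv}, define $\mu\in\mathcal M$ by
\begin{equation}\label{mu}
(T\mu|D\psi)=\sum_{j\le d}t_j\langle e_j,\psi\rangle-Q(\chi(0),\psi)\quad\text{for all }\psi\in E .
\end{equation}
Let $Z=(z,y):\R_+\to\R^{2d}$ solve
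\begin{equation}\label{Z}
\begin{gathered}
\dot z_j=y_j+(F_1|e_j),\qquad \dot y_j=\lambda_jz_j-t_j-(F_2|De_j),\\
z_j(0)=0,\qquad \dot z_j(0)=\langle h,e_j\rangle .
\end{gathered}
\end{equation}
Fix a smooth function $\Theta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set
\begin{equation}\label{xi}
\xi=\chi-\chi(0)+\Theta(|Z|/\delta)\sum_{j\le d}z_je_j .
\end{equation}
If $d=0$, the objects $t$ and $Z$ are absent. Testing with $E_+$ and with each $e_j$ shows that $G:=\LL(\xi,\mu)-F$ is balanced on every interval where $|Z|\le\delta$. For small $\delta$ this includes $[0,1]$. Also $\xi(0)=0$ and $\dot\xi(0)=h$. By Lemma \ref{Lhol},
\[
P:=p_0+\big[G_2-J(\ell_3/s)\big]_{x=0}
\]
belongs to $C^\alpha(I)$, where $\ell_3$ is evaluated at $(\xi,\mu)$. The iteration map is
\[
\mathcal J(F,h):=\big(N(\xi,\mu),\ \mathsf h(P)\big).
\]

\begin{proposition}\label{Pfix}
For small $\delta$, the map $\mathcal J$ has a unique fixed point in $\mathcal B$, with the following properties.
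\begin{itemize}
\item[(i)] $\|\xi\|_X\le C\delta$, $\|h\|_{C^\alpha}\le C\sigma$, and
\[
\|\xi\|_{(0)}+|F|_{(0)}+\|\mu\|_\infty+\|\chi(0)\|_E+\|P-\bar p\|_{C^\alpha}\le C\eps .
\]
The fixed point and $(\xi,\mu)$ are Lipschitz functions of $t$ in these norms.
\item[(ii)] The entrance conditions in \eqref{main} hold, and $\F(\xi,\mu)$ is balanced on every interval where $|Z|\le\delta$.
\item[(iii)] Every solution of \eqref{main} with $\|\xi\|_X+\|\mu\|_\infty\le c\delta^2$ arises in this way, with $t_j=(T\mu|De_j)$ and with $|Z|<\delta$ everywhere.
\end{itemize}
\end{proposition}

\begin{proof}
{\bf 1.} \emph{(The cut-off)} If $|Z|\le2\delta$ somewhere in a unit interval, then \eqref{Z} bounds the $C^{1,\alpha}$ norm of $Z$ there by $C\delta$. Otherwise $\Theta(|Z|/\delta)z$ vanishes on that interval. Hence $\|\xi\|_X\le C\delta$.

For two solutions $Z,\hat Z$ we claim that, in $C^{1,\alpha}$ of any unit interval,
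\begin{equation}\label{cut}
\|\Theta(|Z|/\delta)z-\Theta(|\hat Z|/\delta)\hat z\|\le C\|Z-\hat Z\| .
\end{equation}
This is clear if $\|Z-\hat Z\|\ge\delta$, or if both terms on the left vanish. In the remaining case $Z/\delta$ and $\hat Z/\delta$ are bounded in $C^{1,\alpha}$, and \eqref{cut} follows from the smoothness of $\Theta$.

Since $\lambda_j\le0$ for $j\le d$, homogeneous solutions of \eqref{Z} grow at most linearly. Thus, for every $x_0\ge0$,
\begin{equation}\label{Zest}
\sup_xe^{-\eta|x-x_0|}\|Z-\hat Z\|_{C^{1,\alpha}([x,x+1])}\le C\big(|Z(x_0)-\hat Z(x_0)|+|F-\hat F|_{(x_0)}+|t-\hat t|\big).
\end{equation}

{\bf 2.} \emph{(Contraction)} By Lemmas \ref{Lhol} and \ref{Llin}, together with \eqref{Tinv}, \eqref{cut} and \eqref{Zest}, the map $(F,h,t)\mapsto(\xi,\mu,P)$ is Lipschitz in the norms of (i). It sends $0$ to $(0,0,\bar p)$. By \eqref{N} and \eqref{hest}, $\mathcal J$ has values of size $O(\delta^2)$ in $Y\times C_0^\alpha$ and has Lipschitz constant $O(\delta)$. So it is a contraction of $\mathcal B$. The distance of $\mathcal J(0,0)$ from zero is $O(\eps)$, which proves (i). At the fixed point $G=\F(\xi,\mu)$, so $P=p|_{x=0}$. This proves (ii).

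{\bf 3.} \emph{(Converse)} Given a solution as in (iii), put $F=N(\xi,\mu)$, $h=\dot\xi(0)$ and $t_j=(T\mu|De_j)$. Then $(F,h)\in\mathcal B$ and $|t|\le\delta^2$. By Lemma \ref{Lres}, there is $\chi_0\in E_+$ with $Q(\chi_0,\psi)=(T\mu|D\psi)$ on $E_+$. Uniqueness in Lemma \ref{Llin} gives $\PP\xi-\chi_0=\G(F,h)=\chi$. Since $\xi(0)=0$, we have $\chi_0=-\chi(0)$, which is \eqref{mu}. The components $z_j=\langle\xi,e_j\rangle$ solve \eqref{Z} with $|Z|<\delta$. Hence \eqref{xi} holds, and $(F,h)$ is the fixed point.
\end{proof}

\subsection{The flow force}
For small $\phi\in E$, define the analytic functional
\[
\V(\phi)=\big(\ell(s;0,D\phi,\phi/s,0)-\ell(s;0,0,0,0)\,\big|\,1\big).
\]
It satisfies $\V'(\phi)\psi=(\F_2(\phi,0)|D\psi)$, $\V'(0)=0$ and $\V''(0)=Q$. Its critical points are exactly the flows near $\bar U$ that are conjugate to $\bar U$.

By Lemma \ref{Lres} with $\tau=0$, the equation $Q(\phi,\cdot)=(f|D\,\cdot)$ is boundedly solvable on the orthogonal complement in $E$ of the kernel of $Q$. So a noncritical flow is isolated. If $\lambda_d=0$, the analytic implicit function theorem gives a curve $\xi_A=Ae_d+O(A^2)$ in $E$ with
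\begin{equation}\label{branch}
\langle\xi_A,e_d\rangle=A,\qquad \V'(\xi_A)=W'(A)\langle e_d,\cdot\rangle,\qquad W(A):=\V(\xi_A).
\end{equation}
The conjugate flows near $\bar U$ correspond to the zeros of $W'$. We define the multiplicity $n\ge2$ by
\begin{equation}\label{mult}
W'(A)=c_0A^n+O(A^{n+1}),\qquad c_0\ne0,
\end{equation}
and put $n=\infty$ if $W\equiv0$.

Now consider the fixed point of Proposition \ref{Pfix}. In the critical case, let $A(x):=z_d(x)$. In the noncritical case, let $A\equiv0$, $\xi_A=0$ and $W=0$. Put
\[
\tilde\xi(x)=\xi(x)-\xi_{A(x)},\qquad \Delta^2=|y|^2+\sum_{j\le d}\langle\tilde\xi,e_j\rangle^2,\qquad \eps'=\eps+|W'(A)| .
\]

\begin{lemma}\label{Len}
Let $\delta$ be small, and suppose that $|Z|\le\delta$ and $|A|\le\delta/2$ on $[0,x_1]$. Then, at every $x_0\in[0,x_1]$,
\begin{align}
\|\xi-\xi_{A(x_0)}\|_{x_0}&\le C(\Delta+\eps'),\label{cmp}\\
c\Delta^2&\le W(A)-t_dA+C(\eps'^2+\eps A^2).\label{energy}
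\end{align}
\end{lemma}

\begin{proof}
{\bf 1.} \emph{(Comparison with a constant state)} Let $\xi_*=\xi_{A(x_0)}$ and $F_*=N(\xi_*,0)$; the first component of $F_*$ is zero. By \eqref{branch}, $\PP\xi_*=\G(F_*,0)$. Moreover, the constant vector $Z_*=((\langle\xi_*,e_j\rangle)_{j\le d},0)$ solves the differential equations in \eqref{Z} with $F_*$ in place of $F$ and $(0,\dots,0,W'(A(x_0)))$ in place of $t$. We have $|Z(x_0)-Z_*|=\Delta(x_0)$. So \eqref{N}, \eqref{linest}, \eqref{cut}, \eqref{Zest} and Proposition \ref{Pfix}(i) give
\begin{gather*}
|F-F_*|_{(x_0)}\le C\delta\big(\|\xi-\xi_*\|_{(x_0)}+\eps\big),\qquad
\|\PP(\xi-\xi_*)\|_{(x_0)}\le C\big(|F-F_*|_{(x_0)}+\eps\big),\\
\|\xi-\xi_*\|_{(x_0)}\le C\big(\Delta+|F-F_*|_{(x_0)}+\eps'\big).
\end{gather*}
For small $\delta$ these imply \eqref{cmp}, and also
\begin{equation}\label{cmp2}
\|\PP\tilde\xi\|_E+|\dot z-y|\le C(\delta\Delta+\eps')\quad\text{at }x_0 .
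\end{equation}

{\bf 2.} \emph{(Conservation)} Define
\[
\mathcal E(x):=\big(q_1\ell_1-\ell(s;q,\mu)+\ell(s;0,\mu)\,\big|\,1\big).
\]
Up to sign and an additive constant, this is the flow force $\int(\rho u^2+p-p_0)\,r\,dr$. By Lemma \ref{Lreg}, we may test the balanced pair $\F$ with $\psi=\dot\xi(x)$. This gives $\dot{\mathcal E}=0$ on $(0,x_1)$, so $\mathcal E=\mathcal E(0)=O(\sigma^2)$.

Since $\ell$ is even in $q_1$, Taylor's formula gives
\begin{equation}\label{Eexp}
\mathcal E=\tfrac12(1+O(\delta))\langle\dot\xi,\dot\xi\rangle-\V(\xi)+(T\mu|D\xi)+O\big(\eps\|\xi\|_E(\eps+\|\xi\|_E)\big).
\end{equation}
By \eqref{branch}, $\V'(\xi_A)\tilde\xi=0$. Together with \eqref{mu}, this yields
\begin{gather*}
\V(\xi)=W(A)+\tfrac12Q(\tilde\xi,\tilde\xi)+O(\delta\|\tilde\xi\|_E^2),\\
(T\mu|D\xi)=t_dA+O\big(\eps(A^2+\|\tilde\xi\|_E)\big).
\end{gather*}
The component of $\tilde\xi$ along a zero eigenvalue vanishes. Hence \eqref{cmp2} gives
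\[
\tfrac12\langle\dot\xi,\dot\xi\rangle-Q(\tilde\xi,\tilde\xi)\ge\tfrac12|\dot z|^2+\sum_{j\le d}|\lambda_j|\langle\tilde\xi,e_j\rangle^2-C\|\PP\tilde\xi\|_E^2\ge c\Delta^2-C\eps'^2 .
\]
Inserting these estimates and \eqref{cmp} into \eqref{Eexp}, and taking $\delta$ small, we obtain \eqref{energy}.
\end{proof}

In the critical case we also need the momentum $\Pi(x):=(\ell_1|\partial_A\xi_A)$, with $A=A(x)$.

\begin{lemma}\label{Lmom}
Under the assumptions of Lemma \ref{Len}, with $\lambda_d=0$,
\begin{align}
\dot A&=\Pi+O\big((\|\xi\|_E+\|\dot\xi\|_\infty+\|\mu\|_\infty)\|\dot\xi\|_\infty\big),\label{M1}\\
\dot\Pi&=W'(A)-t_d+O\big(\|\dot\xi\|_\infty^2+\|\tilde\xi\|_E^2+\|\mu\|_\infty(\|\mu\|_\infty+\|\xi\|_E)\big).\label{M2}
\end{align}
\end{lemma}

\begin{proof}
The first formula follows from $\dot A=\langle\dot\xi,e_d\rangle$ and \eqref{lin}. For the second, put $\psi=\partial_A\xi_A$. Since $\F$ is balanced,
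\[
\dot\Pi=(\ell_2|D\psi)+(\ell_3|\psi/s)+\dot A\,(\ell_1|\partial_A^2\xi_A).
\]
The functions $\ell_2,\ell_3$ are even in $q_1$, and $(T\mu|D\psi)=t_d+O(\|\mu\|_\infty|A|)$. So $\dot\Pi=\V'(\xi)\psi-t_d$, up to the error in \eqref{M2}. Differentiating \eqref{branch} gives $\V''(\xi_A)(\psi,\tilde\xi)=W''(A)\langle e_d,\tilde\xi\rangle=0$. Therefore $\V'(\xi)\psi=W'(A)+O(\|\tilde\xi\|_E^2)$.
\end{proof}

\section{The problem in the infinitely long cylinder}\label{s5}

Fix $\delta$ so small that all results of Section \ref{s4} hold and $C\delta^2<\delta/2$ for the constants there. Put $t_1=\delta^2$, which may be decreased below, and take $\delta_1$ small compared with $t_1$. By Propositions \ref{Peq} and \ref{Pfix}, every solution with $\|U-\bar U\|_*\le\delta_1$ is a fixed point with $|t|\le C\delta_1$. Conversely, a fixed point with $|Z|\le\delta$ on $\R_+$ is a solution. Theorem \ref{T1}(d) is contained in Proposition \ref{Peq}.

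\subsection{Proof of Theorem \ref{T1}(a),(b)}
{\bf 1.} \emph{(Noncritical flows)} As long as $|Z|\le\delta$, inequality \eqref{energy} gives $|Z|=\Delta\le C\eps<\delta/2$. By continuity this holds for all $x$. So each $|t|\le t_1$ gives a solution $U^t$, and \eqref{cmp} yields
\begin{equation}\label{glob}
\|\xi\|_X+\|\mu\|_\infty\le C(\sigma+|t|).
\end{equation}
The solutions are distinct because $t_j=(T\mu|De_j)$. This proves (b), and $t=0$ gives (a). When $d=0$, no eigenfunction enters the argument, which gives the stated dependence of the constants.

{\bf 2.} \emph{(Critical flows: scaling)} Let $n<\infty$. We may assume $\sigma>0$. Define $\kappa$ by $\sigma=\epsilon_0\kappa^{1/\beta}$, where $\epsilon_0$ is a small constant. Take $t=(0,\dots,0,\kappa^n\hat t)$, with $\hat t$ in a fixed bounded set, and put $\hat A=A/\kappa$. We write $o(1)$ for quantities that are uniformly small when $\epsilon_0$ and $\kappa$ are small. Since $1/\beta=\max\{\frac{n+1}2,n-1\}$ and $n\ge2$, for $|\hat A|\le3$ we have
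\[
\eps'^2=o(1)\kappa^{n+1},\qquad \eps\kappa=o(1)\kappa^n .
\]
So, as long as $|\hat A|\le3$ and $|Z|\le\delta$, inequality \eqref{energy} reads
\begin{equation}\label{well}
c\,\kappa^{-n-1}\Delta^2\le\frac{c_0}{n+1}\hat A^{n+1}-\hat t\hat A+o(1).
\end{equation}
In particular $\Delta\le C\kappa^{(n+1)/2}$ and $|Z|\le C\kappa<\delta/2$. It therefore suffices to find $\hat t$ for which $|\hat A|\le2$ on all of $\R_+$. Then \eqref{cmp} gives $\|U-\bar U\|_*\le C\kappa\le C\sigma^\beta$.

{\bf 3.} \emph{($n$ even, or $c_0<0$)} If $n$ is even, take $\hat t=2c_0/(n+1)$. The polynomial in \eqref{well} is then negative at $1$ and $-2$ if $c_0>0$, and at $-1$ and $2$ if $c_0<0$. If $n$ is odd and $c_0<0$, take $\hat t=0$; the polynomial is negative at $\pm1$. Since $\hat A(0)=0$, inequality \eqref{well} prevents $\hat A$ from reaching these points.

{\bf 4.} \emph{($n$ odd and $c_0>0$)} Put $\hat\Pi=\kappa^{-(n+1)/2}\Pi$ and $\hat x=\kappa^{(n-1)/2}x$. As long as $|\hat A|\le3$, Lemma \ref{Lmom} and \eqref{cmp} give
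\[
\frac{d\hat A}{d\hat x}=\hat\Pi+o(1),\qquad \frac{d\hat\Pi}{d\hat x}=c_0\hat A^n-\hat t+o(1),\qquad (\hat A,\hat\Pi)(0)=(0,o(1)).
\]
Consider the square $|\hat A|+|\hat\Pi|\le1$. Let $c_1>0$ be the minimum of $|\hat\Pi|+c_0|\hat A|^n$ on its boundary, and let $|\hat t|\le c_1/2$. On the sides $|\hat A-\hat\Pi|=1$, the quantity $|\hat A-\hat\Pi|$ is strictly decreasing. On the sides $|\hat A+\hat\Pi|=1$, the quantity $|\hat A+\hat\Pi|$ is strictly increasing. So the trajectory can leave the square only through $\hat A+\hat\Pi=\pm1$, and it does so transversally.

By Proposition \ref{Pfix}(i), the trajectory depends continuously on $\hat t$ on bounded $x$-intervals. Hence the two sets of $\hat t$ for which the first exit is through $\hat A+\hat\Pi=1$ and through $\hat A+\hat\Pi=-1$ are relatively open and disjoint. Comparison with the system without error terms shows that they contain $-c_1/2$ and $c_1/2$, respectively. Since $[-c_1/2,c_1/2]$ is connected, some trajectory never leaves the square. This proves (a). \qed

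\subsection{Proof of Theorem \ref{T1}(c)}
Now $d=0$, and $\eta<\sqrt{\lambda_1}$ is the given rate. By Lemma \ref{Lres} with $\tau=0$, \eqref{N} and \eqref{glob}, there is a unique small $\xi_\infty\in E$ with $(\F_2(\xi_\infty,\mu)|D\psi)=0$ for all $\psi\in E$. It satisfies $\|\xi_\infty\|_E\le C\sigma$. Through \eqref{alg}, the pair $(\xi_\infty,\mu)$ defines $U_\infty$. Subtracting the two equations gives
\[
\xi-\xi_\infty=\G\big(N(\xi,\mu)-N(\xi_\infty,\mu),\,h\big).
\]
Put $f(x)=\sup_{x'\ge0}e^{-\eta|x-x'|}\|\xi-\xi_\infty\|_{x'}$, which is finite. By \eqref{linest} and \eqref{N},
\[
f(x)\le C_\eta\sigma e^{-\eta x}+C_\eta\sigma f(x).
\]
For small $\sigma$ we get $f(x)\le2C_\eta\sigma e^{-\eta x}$, which gives the first estimate. By \eqref{regest}, $\|\dot\xi\|_x$ obeys the same bound for $x\ge1$. Since $v/u=\dot\xi/\sqrt{1+2\xi/s}$, this and \eqref{rad} give the second estimate. \qed

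\subsection{Proof of Theorem \ref{T2}}
We have $v_\en=uh$ at $x=0$, and therefore
\begin{equation}\label{mom}
\langle h,e_j\rangle=m_j+O\big(\|h\|_\infty\|U-\bar U\|_*\big).
\end{equation}
Also $\|\dot\xi\|_\infty\le C\mathsf v(x)$ on $[x,x+1]$.

{\bf 1.} \emph{(Supercritical flows)} By \eqref{glob}, $\|F\|_Y\le C\sigma^2$. Hence
\[
\langle\dot\xi,e_1\rangle=\langle\partial_x\G(0,h),e_1\rangle+O(\sigma^2)=m_1e^{-\sqrt{\lambda_1}x}+O(\sigma^2).
\]
This proves (a).

{\bf 2.} \emph{(Subcritical flows)} By \eqref{glob}, $\|F\|_Y\le C\eps^2$, and
\[
\mathcal E=\mathcal E_2(\xi)+O(\eps^3),\qquad \mathcal E_2(\xi):=\tfrac12\langle\dot\xi,\dot\xi\rangle-\tfrac12Q(\xi,\xi)+(T\mu|D\xi).
\]
The function $\xi^0=\G(0,h)-\chi(0)$ is within $O(\eps^2)$ of $\PP\xi$ in $X$. By \eqref{mu}, it solves $\frac d{dx}\langle\dot\xi^0,\psi\rangle=Q(\xi^0,\psi)-(T\mu|D\psi)$ for $\psi\in E_+$. Expansion in eigenfunctions shows that $\mathcal E_2(\xi^0)$ is constant. Since $\mathcal E$ is also constant, \eqref{mom} gives, for all $x$,
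\[
\Omega(x):=\sum_{j\le d}\Big(\dot z_j^2+|\lambda_j|\Big(z_j-\frac{t_j}{\lambda_j}\Big)^2\Big)=\sum_{j\le d}\Big(m_j^2+\frac{t_j^2}{|\lambda_j|}\Big)+O(\eps^3).
\]
For small $\delta_1$ it follows that $\sqrt\Omega\ge c(|m_1|+|t|)-C\sigma^{3/2}$.

By \eqref{Z}, on $[x,x+1]$ each $z_j-t_j/\lambda_j$ is within $O(\eps^2)$, in $C^1$, of a harmonic oscillation of frequency $|\lambda_j|^{1/2}$. Thus $\max_{[x,x+1]}|\dot z|\ge c\sqrt{\Omega(x)}-C\eps^2$. The term $C|t|^2$ is absorbed by $c|t|$, and (b) follows.

{\bf 3.} \emph{(Critical flows)} Let $\varsigma=\|U-\bar U\|_*$, which we may assume positive. By \eqref{Z},
\[
z_d,\,y_d=O(\varsigma),\qquad \dot z_d=y_d+O(\varsigma^2),\qquad \dot y_d=-t_d+O(\varsigma^2).
\]
Since $y_d$ is bounded on $\R_+$, we have $t_d=O(\varsigma^2)$. Integrating twice over $[0,L]$, with $L\ge1$, gives $L|y_d(0)|\le C(\varsigma+\varsigma^2L^2)$. Take $L=\varsigma^{-1/2}$. By \eqref{mom}, $m_d=y_d(0)+O(\varsigma^2)$, so $|m_d|\le C\varsigma^{3/2}$. This proves (c).

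{\bf 4.} \emph{(Non-isolated flows)} Here $d=1$ and $W\equiv0$. Suppose that a solution exists. Then $\sigma$ is comparable to $\kappa$, and $\kappa+|t|+\|\xi\|_X\le C\delta_1$. Put $\varrho=\kappa+|t|^{1/2}$, so that $\eps\le C\varrho$.

By Proposition \ref{Pfix}(i), $h=\kappa e_1+O(\eps^2)$ in $C^\alpha$, and $|F|_x\le C\eps^2e^{2\eta x}$ by \eqref{N}. Since $\G(0,e_1)=0$, estimate \eqref{linest} with the exponent $2\eta$ gives $\|\chi(0)\|_E\le C\eps^2$. By \eqref{mu}, $\|\mu\|_\infty\le C\varrho^2$.

Next, $\Delta=|y_1|=|(\ell_1|e_1)|$. So \eqref{cmp} gives $|\Delta-|\Pi||\le C\delta_1(\Delta+\eps)$, and hence
\[
\|\dot\xi\|_\infty+\|\tilde\xi\|_E\le C(|\Pi|+\eps),\qquad \eps^2\le C(\kappa^2+\delta_1\varrho^2).
\]
Put $\hat x=\varrho x$, $\hat\Pi=\Pi/\varrho$, $\hat\kappa=\kappa/\varrho$ and $\hat t=t/\varrho^2$. Lemma \ref{Lmom} becomes
\begin{gather*}
\frac{dA}{d\hat x}=\hat\Pi+O\big(\delta_1(1+|\hat\Pi|)\big),\qquad \frac{d\hat\Pi}{d\hat x}=-\hat t+O(\hat\Pi^2+\hat\kappa^2+\delta_1),\\
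\hat\Pi(0)=\hat\kappa+O(\delta_1).
\end{gather*}
On an interval $0\le\hat x\le c$ independent of $\delta_1$, the function $\hat\Pi$ is uniformly bounded and Lipschitz. Its primitive is $O(\delta_1)$, because $A=O(\delta_1)$. Hence $\hat\Pi=O(\delta_1^{1/2})$ there. This forces first $\hat\kappa=O(\delta_1^{1/2})$ and then $\hat t=O(\delta_1^{1/2})$. But $\hat\kappa+|\hat t|^{1/2}=1$, a contradiction for small $\delta_1$. This proves (d). \qed

\subsection{Proof of Theorem \ref{T3}}
Put $\omega=(g^2-1)/2$ and write
\[
\frac{R^2-s^2}{2s}=\xi+\omega(x)s,\qquad \xi(x)\in E .
\]
Evaluate $q$, $\ell$ and $\F$ at $\xi+\omega s$, and define $N(\xi,\mu):=\LL(\xi,\mu)-\F(\xi+\omega s,\mu)$. Since $\omega(0)=\omega'(0)=0$, the entrance conditions are unchanged.

Estimate \eqref{N} still holds, with $\varrho$ replaced by $\varrho+\sigma$. The only new feature is that $\|N(0,0)\|_Y\le C\sigma$ instead of $N(0,0)=0$. This adds $O(\sigma)$ to the bounds for $F$, so Proposition \ref{Pfix}, \eqref{cmp} and \eqref{cmp2} hold with the same proofs. In Lemma \ref{Lreg}, the difference quotients of $\omega$ add the local $C^{1,\alpha}$ norm of $\omega'$ to the right side of \eqref{regest}. Thus Proposition \ref{Peq} holds too, with $\sigma$ added in the comparison of norms. For $d=0$, this proves (a), (b) and (d).

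In the subcritical case, \eqref{EL} gives $\dot{\mathcal E}=-(p(x,1)-p_0)\,\omega'$. The part of $\mathcal E$ that is linear in $\omega$ is $-(\bar p(1)-p_0)\omega$. So $\mathcal E+(\bar p(1)-p_0)\omega$ differs from the right side of \eqref{Eexp} by $O(\sigma(\eps+\Delta))$. Its derivative is $-(p(x,1)-\bar p(1))\omega'$, which is $O((\eps+\Delta)|\omega'|)$ by \eqref{cmp}. Since $\|\omega'\|_{L^1}\le C\sigma$, the proof of \eqref{energy} now gives
\[
\Delta(x)^2\le C\eps^2+C\sigma\sup_{[0,x]}\Delta .
\]
Hence $\Delta\le C\eps$ as before, and (a), (b) and (d) follow.

For (c), define $\xi_\infty$ using the constant $\omega_\infty=(g_\infty^2-1)/2$. The difference of the two nonlinear terms then contains an additional term, bounded on $[x,x+1]$ by $C\|\omega-\omega_\infty\|_{C^{1,\alpha}([x,x+1])}$. Inserting it into \eqref{linest}, and using the modified \eqref{regest}, gives the stated estimates. \qed

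\end{document}
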